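\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{note}{Note}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathrm{G}_2}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\Hbc{(\mathcal{H}^2_+)_{\mathrm{bc}}}
\def\n{\mathbf{n}}
\def\p{\partial}
\def\w{\wedge}
\def\eps{\varepsilon}
\def\hk{\mathbin{\lrcorner}}
\let\phi=\varphi
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title{The Moduli Space of Compact Coassociative 4-folds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A 4-dimensional submanifold of a 7-manifold $M$ with a $\G$-structure $\phi$ is coassociative if the 3-form $\phi$ vanishes on it. These submanifolds go back to Harvey and Lawson \cite{HL}, and they are calibrated when $\phi$ is torsion-free. If $d\phi=0$, McLean's theory \cite{McLean} shows that a closed coassociative 4-fold moves in a smooth family of dimension $b^2_+$.

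Versions of McLean's theory for submanifolds with boundary were developed by Butscher \cite{Butscher} for minimal Lagrangians, by Gayet and Witt \cite{GW} for associative 3-folds, and by Kovalev and Lotay \cite{KL} for coassociative 4-folds. In \cite{KL} a compact coassociative 4-fold $N$ has its boundary in a \emph{scaffold}, a symplectic hypersurface $S$ orthogonal to $N$. The moduli space $\M(N,S)$ consists of the nearby coassociative 4-folds with special Lagrangian boundary in $S$. The main theorem \cite[Theorems 1.1 and 4.10]{KL} states that $\M(N,S)$ is a smooth manifold of dimension at most $b^1(\p N)$. Ohst \cite[\S5.5]{Ohst} used unique continuation to lower this bound to $\min_i b^1(L_i)$, where the $L_i$ are the components of $\p N$. The smoothness statement is quoted there and in the survey \cite{Kovalev}.

In this article we sharpen the bound, disprove the smoothness statement, and give a weaker boundary condition for which smoothness does hold. Put
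$$r(N)=\min_i\ \operatorname{rank}\big(H^2(N)\to H^2(L_i)\big).$$
This is at most $b^2(N)$ and at most $\min_ib^1(L_i)$, and it can be smaller than the latter by any amount.

\begin{thm}\label{thm1}
Let $\phi$ be a closed $\G$-structure on $M$ and let $N$ be a compact connected coassociative 4-fold with non-empty boundary in a scaffold $S$. Near $N$, the space $\M(N,S)$ is a closed subset of a smooth manifold of dimension at most $r(N)$. In particular, $N$ is rigid if $r(N)=0$.

For every $r\ge0$ there is an example with $r(N)=r$ in which $\M(N,S)$ is a manifold of dimension $r$.
\end{thm}

The words `closed subset' cannot be removed, even for holonomy $\G$. For a set $K\subset\R^b$ containing $0$, we say that $\M(N,S)$ is \emph{modelled on} $K$ if there is a smoothly embedded family $N_y$, $y\in\R^b$ small, with $N_0=N$ and $\M(N,S)=\{N_y:y\in K\}$ near $N$.

\begin{thm}\label{thm2}
\begin{itemize}
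\item[\rm(a)] Let $K\subset\R^3$ be any closed set containing $0$. There are closed $\G$-structures on $T^7$, arbitrarily close to a flat one, with a coassociative $N\cong T^3\times[0,1]$ and a compact flat scaffold $S$ for $N$ such that $\M(N,S)$ is modelled on $K$.
\item[\rm(b)] Let $K\ni0$ be any germ of a proper real analytic subset of $\R^2$. There is a real analytic 7-manifold with a torsion-free $\G$-structure of holonomy $\G$, a compact coassociative $N$ and a scaffold $S$ for $N$ such that $\M(N,S)$ is modelled on $K$.
\end{itemize}
\end{thm}

Thus $\M(N,S)$ can be a Cantor set, and for calibrated $N$ it can have a node or a cusp. The reason is that the special Lagrangian boundary condition is overdetermined. It requires the symplectic form of $S$ to pull back to zero on $\p N$. The pull-back is an exact 2-form, which splits into two parts according to the sign of the operator $d*$ on $\p N$. Asking only that the positive part vanish gives a larger space $\M_+(N,S)\supset\M(N,S)$; see Definition \ref{plus}. Let $b^2_-(N)$ be the dimension of a maximal negative definite subspace for the cup product on $H^2(N,\p N)$.

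\begin{thm}\label{thm3}
Under the hypotheses of Theorem \ref{thm1}, $\M_+(N,S)$ is near $N$ a smooth manifold of dimension exactly $b^2(N)-b^2_-(N)$.

If $\phi(t)$ is a smooth path of closed $\G$-structures with $\phi(0)=\phi$ and $\phi(t)|_N$ exact, then for small $|t|$ this manifold deforms smoothly to a manifold, of the same dimension, of $\phi(t)$-coassociative 4-folds with boundary in $S$.
\end{thm}

The second part gives the conclusion of \cite[Theorem 1.2]{KL} without the hypothesis made there on the normal part of $\phi(t)$. The boundary condition is of Atiyah--Patodi--Singer type \cite{APS}. Fine, Lotay and Singer \cite{FLS} used the same splitting by frequency to describe closed anti-self-dual forms on a 4-manifold with boundary. The dimension agrees with the one obtained by Salur \cite{Salur}, following \cite{JS}, for asymptotically cylindrical coassociative 4-folds with moving limit.

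We fix notation in \S\ref{s2} and study the linear problem in \S\ref{s3}. In \S\ref{s4} we prove Theorems \ref{thm1}, \ref{thm3} and \ref{thm2}(a), and locate the gap in \cite{KL}. Theorem \ref{thm2}(b) is proved in \S\ref{s5} by constructing torsion-free $\G$-structures with Heisenberg symmetry and two symplectic hypersurfaces. These manifolds are not compact. We do not decide whether singularities occur for a closed scaffold in a closed manifold with torsion-free $\G$-structure.

\begin{note}
Cohomology has real coefficients. We write $W^\ell$ for the Sobolev space with $\ell$ derivatives in $L^2$. In sums involving $i,j,k$, the triple $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.
\end{note}

\section{Coassociative 4-folds and Scaffolds}\label{s2}

Use coordinates $(s,x,y)$ on $\R\times\R^3\times\R^3$ and put
$$\bar\omega=\sum dy_i\w dx_i,\quad \bar\Upsilon=dy_{123}-\sum dy_i\w dx_{jk},\quad \bar\Upsilon'=dx_{123}-\sum dx_i\w dy_{jk}.$$
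The flat $\G$-structure and its Hodge dual are
\begin{equation}\label{flat}
\bar\phi=ds\w\bar\omega+\bar\Upsilon,\qquad \bar\psi=\tfrac12\bar\omega^2+ds\w\bar\Upsilon'.
\end{equation}
A $\G$-structure on $M$ is a 3-form $\phi$ pointwise equivalent to $\bar\phi$. It determines a metric $g$ and a 4-form $\psi=*\phi$, and it is torsion-free if $d\phi=0$ and $d\psi=0$. We use the splittings $\Lambda^2=\Lambda^2_7\oplus\Lambda^2_{14}$ and $\Lambda^3=\Lambda^3_1\oplus\Lambda^3_7\oplus\Lambda^3_{27}$, for which see \cite{Bryant2}.

A hypersurface $S$ with unit normal $\n$ inherits an $\mathrm{SU}(3)$-structure $\omega=(\n\hk\phi)|_S$, $\Upsilon=\phi|_S$, with almost complex structure $I$. By \eqref{flat},
\begin{equation}\label{su3}
\omega\w\Upsilon=0,\qquad\psi|_S=\tfrac12\omega^2.
\end{equation}

Until \S\ref{s5}, $\phi$ is closed and $N$ is a compact connected coassociative 4-fold, oriented by $\psi$. Its boundary $L=\bigsqcup L_i$ is non-empty and has the boundary orientation.

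\begin{dfn}[\cite{KL}]
An orientable hypersurface $S\supset L$ is a \emph{scaffold} for $N$ if $d\omega=0$ and $\n|_L$ is tangent to $N$. We take $\n$ to point into $N$.
\end{dfn}

The map $v\mapsto(v\hk\phi)|_N$ identifies the normal bundle of $N$ with $\Lambda^2_+T^*N$. Fix a tubular neighbourhood of $N$ whose fibres over $L$ lie in $S$, as in \cite[Proposition 4.4]{KL}. A small $\alpha\in\Omega^2_+(N)$ then gives an embedding $f_\alpha:(N,L)\to(M,S)$ with image $N_\alpha$, and every $C^1$-small deformation with boundary in $S$ arises in this way. Put
$$F(\alpha)=f_\alpha^*\phi,\qquad F_L(\alpha)=(f_\alpha|_L)^*\omega .$$
We measure smallness in $W^\ell$ for a fixed integer $\ell\ge5$.

\begin{dfn}
$\M(N,S)$ is the set of small smooth $\alpha$ with $F(\alpha)=0$ and $F_L(\alpha)=0$.
\end{dfn}

This is the space of \cite[Theorem 4.10]{KL}. A 3-plane on which $\phi$ vanishes lies in a unique coassociative 4-plane \cite{HL}. Hence, when $F(\alpha)=0$, the equation $F_L(\alpha)=0$ says that $N_\alpha$ is orthogonal to $S$.

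The forms $F(\alpha)$ and $F_L(\alpha)$ are exact by homotopy invariance. If $v$ corresponds to $\alpha$, then $(v\hk\omega)|_L=-(\n\hk\alpha)|_L=*_L(\alpha|_L)$. Cartan's formula therefore gives
\begin{equation}\label{lin}
dF|_0(\alpha)=d\alpha,\qquad dF_L|_0(\alpha)=C(\alpha|_L),\qquad\text{where }C=d*_L.
\end{equation}

The next lemma will let us compute $\M(N,S)$ in examples. It applies to all $C^2$-small deformations, so the examples do not depend on the choice of norm.

\begin{lemma}\label{test}
Let $N_y$, for small $y\in\R^b$ with $b=b^1(L_1)$, be a smooth family of coassociative 4-folds with boundary in $S$ and $N_0=N$. Suppose that the components $L_y$ of $\p N_y$ near $L_1$ are Lagrangian and that their normal variations at $y=0$ span a space of dimension $b$. Then $\M(N,S)$ is modelled on $\{y:\omega|_{\p N_y}=0\}$.
\end{lemma}

\begin{proof}
As $\omega$ and $\Upsilon$ are closed, the submanifolds of $S$ near $L_1$ on which both vanish form a manifold of dimension $b$; see \cite[Theorem 3.6]{McLean} and \cite[Theorem 3.4]{KL}. They are therefore the $L_y$. So any $N'\in\M(N,S)$ near $N$ shares the boundary component $L_y$ with some $N_y$, and the two are tangent along it. We must show that $N'=N_y$.

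A coassociative plane maximizes $\psi$ among unit oriented 4-planes. Hence the volume and $\int\psi$ have the same first variation at a coassociative 4-fold, and its mean curvature $H$ satisfies $\langle H,v\rangle\,\mathrm{vol}=-v\hk d\psi$. The sections $\alpha$ defining $N'$ and $N_y$ thus solve one and the same system $a^{pq}(x,\alpha,\nabla\alpha)\nabla_p\nabla_q\alpha=c(x,\alpha,\nabla\alpha)$, with $(a^{pq})$ scalar and positive definite. Their difference $u$ satisfies $|a^{pq}\nabla_p\nabla_qu|\le\mathrm{const}\,(|u|+|\nabla u|)$ and vanishes to first order on $L_1$. Extend $u$ by zero across $L_1$. Since $N$ is connected, Aronszajn's unique continuation theorem \cite{Aronszajn} gives $u=0$.
\end{proof}

\section{The Infinitesimal Deformation Problem}\label{s3}

\subsection{Special Lagrangian boundary}

By \eqref{lin}, the infinitesimal deformations for $\M(N,S)$ form the space
$$\Hbc=\{\alpha\in\Omega^2_+(N):d\alpha=0,\ C(\alpha|_L)=0\}.$$

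\begin{prop}\label{bound}
$\dim\Hbc\le r(N)$.
\end{prop}

\begin{proof}
For $\alpha\in\Hbc$ the form $\alpha|_{L_i}$ is harmonic. If its class is zero, then it vanishes, and by self-duality all components of $\alpha$ vanish along $L_i$. As in \cite[\S5.5]{Ohst}, unique continuation for $d+d^*$ gives $\alpha=0$. So $\Hbc\to H^2(L_i)$ is injective. Since $\alpha$ is closed on $N$, this map factors through $H^2(N)$.
\end{proof}

\subsection{An elliptic boundary condition}

The operator $C$ is self-adjoint on $\Omega^2(L)$, and $C^2=\Delta$ on exact forms. Let $V_+$ and $V_-$ be the closed spans of its eigenforms with positive and negative eigenvalue. Both have infinite dimension, and $V_+\oplus V_-$ is the space of exact forms. The orthogonal projection $\pi_+=\frac12(C^2\Delta^{-1}+C\Delta^{-1/2})$ onto $V_+$ is a classical pseudodifferential operator of order zero. For $a\in\Omega^1(L)$ we have $\int_La\w da=\langle*a,C{*a}\rangle$. Hence
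\begin{equation}\label{hel}
\int_La\w da>0\ \text{ if }0\ne*a\in V_+,\qquad\int_La\w da\le0\ \text{ if }da\in V_-.
\end{equation}

\begin{prop}\label{linear}
The map $\alpha\mapsto(d\alpha,\pi_+(\alpha|_L))$ takes $W^\ell\Omega^2_+(N)$ onto
$$\{\text{exact 3-forms of class }W^{\ell-1}\}\oplus W^{\ell-1/2}V_+.$$
Its kernel $\K$ consists of smooth forms and has dimension $b^2(N)-b^2_-(N)$.
\end{prop}

\begin{proof}
Consider the Dirac type operator $\mathcal D(\alpha,f)=d\alpha+*df$ on $\Omega^2_+\oplus\Omega^0$, with the boundary conditions $\pi_+(\alpha|_L)=0$ and $f|_L=0$. On a flat half-space with outward coordinate $t$, write $\alpha=dt\w\xi+*\xi$. Then $\mathcal D(\alpha,f)=0$ reads
$$\p_t\xi=\operatorname{curl}\xi+\operatorname{grad}f,\qquad\p_tf=-\operatorname{div}\xi .$$
At frequency $\zeta\neq0$, the boundary values of decaying solutions are spanned by $(\xi_+,0)$ and $(i\zeta/|\zeta|,1)$, where $\xi_+$ is the positive eigenvector of the symbol of curl. The symbol of the boundary projection maps this plane isomorphically onto its own range. So the boundary condition is elliptic. By the theory of pseudo-local boundary conditions \cite[\S7]{BB}, this problem and its adjoint are Fredholm with full elliptic regularity, and the range of each is the annihilator of the kernel of the other.

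Pair 3-forms with 1-forms by integration. By Stokes' theorem the adjoint problem is, up to signs, $a\mapsto(d^+a,d^*a)$ with the boundary condition $*_L(a|_L)\in V_+$. For $a$ in its kernel,
$$-\|da\|^2=\int_Nda\w da=\int_La\w da,$$
so $da=0$ and $a|_L=0$ by \eqref{hel}. Such an $a$ annihilates exact 3-forms. Every exact 3-form is therefore $\mathcal D(\alpha,f)$ for a pair satisfying the boundary conditions. Applying $d$ shows that $f$ is harmonic, so $f=0$. Any element of $W^{\ell-1/2}V_+$ extends to a self-dual form of class $W^\ell$, and surjectivity follows. We also see that $\ker\mathcal D=\K\oplus0$.

Let $H_-\subset H^2(N,L)$ be a maximal negative definite subspace. Represent relative classes by closed forms $\gamma$ supported in the interior. If $\alpha\in\K$ and $\alpha=\gamma+da$ with $[\gamma]\in H_-$, then $d(a|_L)\in V_-$, and
$$\|\alpha\|^2=\int_N\gamma\w\gamma+\int_La\w da$$
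is a sum of two non-positive terms. Hence $\alpha=0$ and $[\gamma]=0$. Thus $\K\oplus H_-$ injects into $H^2(N)$, and $\dim\K\le b^2-b^2_-$.

Conversely, let $[\gamma]\in H^2(N,L)=H^2(N)^*$ annihilate $\K$. Then $(\gamma^+,0)$ is orthogonal to $\ker\mathcal D$, so $\gamma^+=d^+a$ with $*_L(a|_L)\in V_+$. As $\gamma-da$ is anti-self-dual,
$$\int_N\gamma\w\gamma=-\|\gamma-da\|^2-\int_La\w da\le0.$$
Equality forces $\gamma=da$ and $a|_L=0$, that is, $[\gamma]=0$. So the annihilator of $\K$ is negative definite, and $b^2-\dim\K\le b^2_-$.
\end{proof}

\section{Coassociative Local Deformations}\label{s4}

\subsection{The deformation map}

\begin{dfn}\label{plus}
Let $G(\alpha)=(F(\alpha),\pi_+F_L(\alpha))$. We define $\M_+(N,S)$ to be the set of small smooth $\alpha$ with $G(\alpha)=0$.
\end{dfn}

This set depends on the tubular neighbourhood. Its subset $\M(N,S)$ and its tangent space $\K$ at $N$ do not.

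\begin{proof}[Proof of Theorem \ref{thm3}]
The map $G$ is smooth from a neighbourhood of zero in $W^\ell\Omega^2_+(N)$ to $\{\text{exact 3-forms of class }W^{\ell-1}\}\oplus W^{\ell-3/2}V_+$. Its derivative at zero is $(d\alpha,C\pi_+(\alpha|_L))$, and $C$ is invertible on $V_+$. By Proposition \ref{linear} and the Implicit Function Theorem, $G^{-1}(0)$ is near zero a manifold on which $L^2$-projection to $\K$ is a chart.

It remains to see that each small $\alpha\in G^{-1}(0)$ is smooth. Choose vector fields on $N$, tangent to $L$, which span $TL$ along $L$ and span $TN$ elsewhere. Lift their flows to $\Lambda^2_+T^*N$. Composing the flows gives pull-back operators $\tau_u$ depending on a parameter $u\in\R^d$. The form $\tau_u\alpha$ is continuous in $u$ and is a zero of
$$G_u(\beta)=\big(\tau_uF(\tau_u^{-1}\beta),\ \pi_+\,(\tau_u\pi_+\tau_u^{-1})\,\tau_uF_L(\tau_u^{-1}\beta)\big).$$
The conjugates of $F$ and $F_L$ are first order differential operators depending smoothly on $u$, and $\tau_u\pi_+\tau_u^{-1}$ is a smooth family of pseudodifferential operators of order zero. So $G_u(\beta)$ is smooth in $(u,\beta)$, and $G_0=G$. The projection of $\tau_u\alpha$ to $\K$ is also smooth in $u$, because $\K$ consists of smooth forms. By uniqueness in the Implicit Function Theorem, $u\mapsto\tau_u\alpha$ is smooth into $W^\ell$. Hence $\alpha$ is smooth in the interior and all its tangential derivatives lie in $W^\ell$. Near $L$ the equation $F(\alpha)=0$ expresses the normal derivative of $\alpha$ smoothly in terms of $\alpha$ and its tangential derivatives, as its linearization does. By induction, $\alpha$ is smooth up to the boundary.

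If $\phi(t)|_N$ is exact, then so is $f_\alpha^*\phi(t)$. The same argument applies to $(f_\alpha^*\phi(t),\pi_+F_L(\alpha))$, with $t$ as a further parameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The space $\M(N,S)$ is the zero set of $F_L$ on the manifold $\M_+(N,S)$. The restriction of $dF_L|_0$ to $\K$ has kernel $\Hbc$. Compose $F_L$ with the orthogonal projection onto the finite-dimensional space $dF_L|_0(\K)$. The result is a submersion near $N$. Its zero set is a manifold with tangent space $\Hbc$, and contains $\M(N,S)$ as a closed subset. Now apply Proposition \ref{bound}. The last assertion is Example \ref{product} below.
\end{proof}

\begin{remark}
By Proposition \ref{linear}, the linearization of $(F,F_L)$ has a cokernel of infinite dimension in the exact forms, coming from $V_-$. In \cite[\S4.2]{KL} the non-linear equations are projected onto the image of their linearization, and it is asserted after Proposition 4.8 that the projection does not change the zero set. This is the step which fails. Dropping the equation $F_L=0$ is no remedy, since $F^{-1}(0)$ has infinite dimension by the same proposition.
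\end{remark}

\subsection{Examples}

\begin{ex}[Products]\label{product}
By Bryant's theorem \cite{Bryant1}, a closed oriented real analytic Riemannian 3-manifold $Y$ embeds isometrically as a special Lagrangian in a non-compact Calabi--Yau 3-fold $X$. Take $Y$ connected with $b^1(Y)=r$, and let $N=[0,1]\times Y\subset\R\times X$ and $S=\{0,1\}\times X$. Then $r(N)=r$. Lemma \ref{test}, applied to the products of $[0,1]$ with the special Lagrangian deformations of $Y$, shows that $\M(N,S)$ is a manifold of dimension $r$.
\end{ex}

\begin{ex}[Arbitrary topology]
Every compact connected oriented 4-manifold $N$ with non-empty boundary occurs in Theorem \ref{thm1}. Choose a metric which near $L$ is the product of an interval with an analytic metric. The previous example gives a product $\G$-structure near the zero section of $\Lambda^2_+T^*N$ over a collar. Over all of $N$, add to the tautological 2-form a suitable constant multiple of the contraction of the vertical volume form with the Euler field. The exterior derivative of the sum is the model $\G$ 3-form at points of the zero section. Over the collar, the two closed 3-forms differ by $d\eta$, with $\eta$ vanishing to second order on the zero section. Cutting off $\eta$ gives a closed $\G$-structure near $N$ for which $N$ is coassociative and has a scaffold.

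For instance, the boundary connected sum of $b$ copies of $S^1\times B^3$ has $r(N)=0$, so it is always rigid. The bounds in \cite{KL} and \cite{Ohst} both equal $b$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm2}(a)]
Work on $T^7=(\R/2\pi\Z)^7$ with $S=\{s=0\}\cup\{s=1\}$. Put $z=s+ix_1$, $z'=x_2+ix_3$ and $w=y_2-iy_3$. Modulo $dy_1$,
$$\bar\phi\equiv-\re(dw\w dz\w dz'),\qquad\bar\omega\equiv\re(dw\w dz').$$
Choose a smooth real function $h(y)$ on $T^3$ whose zero set agrees with $K$ near $0$. Choose $\chi(s)$ supported in $(\frac12,\frac32)$ and equal to $1$ near $s=1$. For small $\eps\ne0$,
$$\Psi(s,x,y_1,w)=\big(s,x,y_1,w+\eps h(y)\chi(s)e^z\big)$$
is a diffeomorphism of $T^7$. On each 4-torus $\{y=\text{const}\}$ we have
$$\Psi^*\bar\phi=-\eps h\re(\chi'e^zds\w dz\w dz')=d(\eps h\beta),\qquad\beta=\re(\chi'e^zds\w dz').$$
Define $\phi=\bar\phi-(\Psi^{-1})^*d(\eps h\beta)$ on $T^7$. This is a closed $\G$-structure which tends to $\bar\phi$ as $\eps\to0$ and equals $\bar\phi$ near $S$. All the 4-folds $N_y=\Psi([0,1]\times T^3\times\{y\})$ are coassociative for $\phi$.

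At $s=0$, the boundary of $N_y$ is the Lagrangian torus $T^3\times\{y\}$. At $s=1$, the form $\bar\omega$ pulls back to $\eps h(y)\re(ie^{1+ix_1}dx_1\w dz')$, which vanishes exactly when $h(y)=0$. Hence $S$ is a scaffold for $N=N_0$, and Lemma \ref{test} completes the proof.
\end{proof}

\section{Singular Moduli Spaces for Holonomy $\G$}\label{s5}

The Heisenberg nilmanifold has $b^1=2$ and, up to scale, one invariant exact 2-form. For structures with this symmetry the obstruction is thus a single function $\rho$ of two variables. We shall prescribe a finite jet of $\rho$, treating the structure constant as a small parameter. When it is zero we are in the toric setting of \cite{MS}. Our boundary problem prescribes $\omega$; compare \cite{Donaldson}, where $\Upsilon$ is prescribed.

\subsection{The equations}

Let $Q=[-1,1]^3$ and $D=[0,1]\times Q$, with coordinates $y$ and $(s,y)$. For $\kappa\in\R$ put
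$$e^1=dx_1,\qquad e^2=dx_2,\qquad e^3=dx_3+\kappa x_1dx_2,$$
with dual frame $e_i$. This is a left-invariant coframe on a nilpotent group. It descends to a compact quotient $Y_\kappa$, and $b^1(Y_\kappa)=2$ if $\kappa\ne0$. An \emph{invariant form} on $D\times Y_\kappa$ is a form in $ds$, $dy_i$, $e^i$ whose coefficients are functions on $D$. The space of these is independent of $\kappa$, and the exterior derivative on it is $d_\kappa=d_0+\kappa e^{12}\w(e_3\hk\,\cdot\,)$. We read \eqref{flat} with $e^i$ in place of $dx_i$, and fix a smooth invariant 2-form $\bar B$ with $d_0\bar B=\bar\phi$.

Fix $m\ge1$ and put $\ell=m+10$. For small $\kappa$ and a small invariant 2-form $B\in W^{\ell+1}$, consider the closed $\G$-structure $\phi=d_\kappa(\bar B+B)$. Let $(\omega_\nu,\Upsilon_\nu)$ be the structure induced on $\{s=\nu\}$, for $\nu=0,1$, by the normal with $ds(\n)>0$. We want to solve
\begin{equation}\label{eqs}
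E:=d_\kappa\psi=0,\qquad\varpi_\nu:=\omega_\nu-\sigma_\kappa=0\quad(\nu=0,1),
\end{equation}
where
$$\sigma_\kappa=d_\kappa\Big(\sum y_ie^i\Big)=\bar\omega+\kappa y_3e^{12}.$$

The derivative of an invariant 2-form has no $e^{123}$ term. So the $\lambda_i=\phi(e_j,e_k,\cdot)$ are 1-forms on $D$, close to $-dy_i$. For small $y=(y_1,y_2)$, let $c_y$ be the curve from $(0,y_1,y_2,0)$ to the face $\{s=1\}$ on which all the $\lambda_i$ vanish. Then
$$N_y=c_y\times Y_\kappa$$
is coassociative. Let $\rho(y)$ be the value of $y_3$ at the end of $c_y$. If \eqref{eqs} holds, then
\begin{equation}\label{ends}
\omega_0|_{N_y\cap\{s=0\}}=0,\qquad\omega_1|_{N_y\cap\{s=1\}}=\kappa\rho(y)e^{12}.
\end{equation}
Since $W^\ell(D)\subset C^{\ell-3}$, the $m$-jet $j^m\rho$ at $0$ is a $C^1$ function of $(\kappa,B)$.

\subsection{Compatibility conditions}

The equations \eqref{eqs} are not independent. Let $v_1,\dots,v_7$ be the frame $\p_s,\p_{y_i},e_i$. On invariant 5-forms $E$ over $D$ and invariant 2-forms $\varpi$ over $Q$, define
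$$\B E=\big(d_\kappa E,\ (E\w(v_a\hk\phi))_a\big),\qquad\B_\nu\varpi=(d_\kappa\varpi\w\omega_\nu,\ d_\kappa\varpi\w\Upsilon_\nu).$$
These are operators $W^{\ell-1}\to W^{\ell-2}\oplus W^{\ell-1}$ and $W^{\ell-1/2}\to W^{\ell-3/2}$, continuous in norm as functions of $(\kappa,B)$. For a closed $\G$-structure $*d\psi\in\Omega^2_{14}$ \cite{Bryant2}. Together with the derivatives of \eqref{su3}, this shows that the forms in \eqref{eqs} satisfy
\begin{equation}\label{bianchi}
\B E=0,\qquad\B_\nu\varpi_\nu=(E|_{s=\nu},0).
\end{equation}
Let $Z$ and $Z'$ be the kernels of $\B$ and $\B_\nu$ at $(\kappa,B)=(0,0)$. We regard $D$ and $Q$ as subsets of the tori $T^4$ and $T^3$ of period $2\pi$.

\begin{lemma}\label{extend}
At $(\kappa,B)=(0,0)$ the operators $\B$ and $\B_\nu$ have closed range. Each element of $Z$ or $Z'$ extends over the corresponding torus as a solution of the same equations, with the same regularity and with mean zero.
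\end{lemma}

\begin{proof}
We use two standard facts. First, a closed $W^t$ form of positive degree on a box has a $W^{t+1}$ primitive \cite{CM}. This applies in particular to closed invariant forms of degree at least $4$. Second, a $W^t$ function on a box extends to the torus with mean zero. By Fourier series, a homogeneous first order operator with constant coefficients and surjective symbol therefore maps $W^{t+1}$ onto $W^t$ on a box. To extend solutions, we express them through unconstrained potentials, in the manner of the Bernstein--Gelfand--Gelfand construction (cf.~\cite{AH}). Repeated indices are summed.

\emph{The operator $\B$.} Its first component maps onto the closed invariant 6-forms. On exact forms $E=d\gamma$, its second component is an operator in $\gamma$ with surjective symbol. Indeed $v\hk\bar\phi$ has rank $6$ for $v\neq0$, so $\zeta\w(v\hk\bar\phi)\ne0$ for every covector $\zeta\ne0$. Hence the range is closed.

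Write $E\in Z$ as $d\gamma$ with $\gamma\in W^\ell$. Put $P_{ab}=*(v^b\w(v_a\hk\bar\phi)\w\gamma)$, where $v^b$ is the dual coframe. The map $\gamma\mapsto P$ is the transpose of the action $\mathfrak{gl}(7)\to\Lambda^3$ on $\bar\phi$, so it is an isomorphism onto $\mathfrak g_2^\perp\subset\mathfrak{gl}(7)$. The condition $d\gamma\in Z$ reads $\p_bP_{ab}=0$. Thus $P_{ab}=\p_cU_{abc}$, with $U\in W^{\ell+1}$ skew in $b,c$.

Let $\Phi(U)_c$ be the $\mathfrak g_2$-component of the matrix $(U_{abc})_{a,b}$. The linear map $\Phi$ is onto $\mathfrak g_2\otimes\R^7$, since skewing in $a,b$ is an isomorphism $\R^7\otimes\Lambda^2\to\Lambda^2\otimes\R^7$. The condition $P\in\mathfrak g_2^\perp$ reads $\p_c\Phi(U)_c=0$. So $\Phi(U)_c=\p_dV_{cd}$, with $V\in W^{\ell+2}$ skew and $\mathfrak g_2$-valued. Extend $V$ and the $\ker\Phi$-component of $U$ arbitrarily to $T^4$. The same formulae then define $U$, $P$, $\gamma$ and the required extension $d\gamma$.

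\emph{The operator $\B_\nu$.} Write $\varpi=\sum p_ie^{jk}+q_{ab}\,dy_b\w e^a+\theta$, with $\theta$ a 2-form on $Q$. Put $P=(\tr q)\mathrm{Id}-q^T$, which determines $q$. The equations $\B_\nu\varpi=0$ put no condition on $\theta$, and they read
$$\operatorname{curl}p=0,\qquad\p_bP_{ab}=0,\qquad\epsilon_{cba}\p_cP_{ab}=0 .$$
The range of curl consists of the divergence-free fields. The operator on $P$ has surjective symbol: at the covector $dy_1$ it is $(P_{11},P_{21},P_{31},P_{32}-P_{23})$. Hence the range is closed.

For $\varpi\in Z'$, the field $p$ is a gradient, and $P_{ab}=\epsilon_{bcd}\p_cU_{ad}$ with $U\in W^{\ell+1/2}$. The last equation becomes $\p_a\p_dU'_{ad}=0$, where $U'=U-(\tr U)\mathrm{Id}$ determines $U$. Hence $\p_aU'_{ad}=\p_aw_{ad}$ for a skew $w\in W^{\ell+1/2}$, and then $U'_{ad}=w_{ad}+\epsilon_{abc}\p_bV_{cd}$ with $V\in W^{\ell+3/2}$. Conversely, any skew $w$ and any $V$ give a solution. It now suffices to extend $w$, $V$ and the potential of $p$, and to extend $\theta$ with mean zero.
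\end{proof}

Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $Z$ and $Z'$ in these Hilbert spaces. By Lemma \ref{extend}, $\B$ and $\B_\nu$ are bounded below on $Z^\perp$ and $Z'^\perp$ at the origin. They therefore remain injective there for small $(\kappa,B)$. Applying \eqref{bianchi} first to $E$ and then to $\varpi_\nu$, we obtain
\begin{equation}\label{equiv}
\Pi E=0,\ \ \Pi'\varpi_0=\Pi'\varpi_1=0\quad\Longrightarrow\quad E=0,\ \ \varpi_0=\varpi_1=0.
\end{equation}

\subsection{The linearized problem}

A dot denotes the derivative at the origin in the direction $B$, with $\kappa=0$. Suppose that $B\in\Omega^2_{14}$ and $d^*B=0$. Differentiating $B\w\bar\psi=0$ and $B\w\bar\phi=-*B$ shows that $dB\in\Omega^3_{27}$. On that summand the derivative of $\phi\mapsto\psi$ is $-*$ \cite{Bryant2}. Hence
\begin{equation}\label{lap}
\dot\psi=-*dB,\qquad\dot E=\pm*\Delta B .
\end{equation}
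Call $B$ \emph{special} if it is a path, parameterized by $s$, of coclosed primitive $(1,1)$-forms, and its coefficients are harmonic on $D$. Primitive $(1,1)$-forms lie in $\Lambda^2_{14}$, and the 6-dimensional Hodge star acts on them as $-\bar\omega\w\cdot\,$. As $\dot\psi|_{s=\nu}=\bar\omega\w\dot\varpi_\nu$, we find that
\begin{equation}\label{special}
\dot E=0\quad\text{and}\quad\dot\varpi_\nu=\p_sB|_{s=\nu}\qquad\text{for special }B.
\end{equation}

Let $b_i$ be the coefficient of $e^{jk}$ in an arbitrary $B$. When $\kappa=0$ we have $\lambda_i=d(b_i-y_i)$, so
\begin{equation}\label{rhodot}
\dot\rho(y_1,y_2)=b_3(1,y_1,y_2,0)-b_3(0,y_1,y_2,0).
\end{equation}

\begin{prop}\label{onto}
The derivative in $B$, at the origin, of
$$\mathcal F(\kappa,B)=(\Pi E,\ \Pi'\varpi_0,\ \Pi'\varpi_1,\ j^m\rho)\in Z\oplus Z'\oplus Z'\oplus\{m\text{-jets on }\R^2\}$$
is surjective.
\end{prop}

\begin{proof}
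We prescribe first $\dot E$, then the $\dot\varpi_\nu$ keeping $\dot E=0$, and finally $j^m\dot\rho$ keeping $\dot E$ and $\dot\varpi_\nu$ zero.

\emph{Step 1.} Extend $E\in Z$ by Lemma \ref{extend}. Then $*E$ is a coclosed section of $\Lambda^2_{14}$ with mean zero, and so is $B=\pm\Delta^{-1}{*E}\in W^{\ell+1}$. By \eqref{lap}, $\dot E=E$.

\emph{Step 2.} Extend $\varpi_0,\varpi_1\in Z'$ by Lemma \ref{extend} and consider their Fourier coefficients at $\xi\in\Z^3\setminus0$. Rotating the $dy_i$ and the $e^i$ simultaneously, we may compute as if $\xi=(|\xi|,0,0)$. Put
$$\tau_1=dy_2\w e^2+dy_3\w e^3,\quad\tau_2=dy_{23}-e^{23},\quad\tau_3=dy_2\w e^3-dy_3\w e^2 .$$
These span the self-dual forms on $\Sigma_1=\langle\p_{y_2},e_2,\p_{y_3},e_3\rangle$, and
$$\bar\omega=dy_1\w e^1+\tau_1,\quad\bar\Upsilon=dy_1\w\tau_2-e^1\w\tau_3,\quad dy_1\w\bar\Upsilon'=-\bar\omega\w\tau_2 .$$
The coefficient $\hat\varpi_\nu(\xi)$ has zero wedge product with $dy_1\w\bar\omega$ and with $dy_1\w\bar\Upsilon$. It is therefore an orthogonal sum
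$$\hat\varpi_\nu(\xi)=dy_1\w a_\nu+c_\nu\tau_2+\gamma_\nu,\qquad\gamma_\nu\in\Lambda^2_-\Sigma_1^*\otimes\mathbb C.$$

Let $X=X'+f\p_s$ be an invariant vector field, with $ds(X')=0$, and take $B=X\hk\bar\phi$. Then $\dot\psi=d(X\hk\bar\psi)$, so $\dot E=0$, and on $\{s=\nu\}$
$$\bar\omega\w\dot\varpi_\nu=\bar\omega\w d(X'\hk\bar\omega)+df\w\bar\Upsilon'.$$
The terms $dy_1\w a_\nu+c_\nu\tau_2$ are thus produced by boundary values of $X$ with Fourier coefficients $O(|\xi|^{-1}|\hat\varpi_\nu(\xi)|)$. These boundary values lie in $W^{\ell+1/2}$, so they extend to some $X\in W^{\ell+1}$.

By \eqref{special}, the terms $\gamma_\nu$ are produced by the special form
$$B=\sum_{\xi\ne0}e^{i\xi\cdot y}\,\frac{\cosh(|\xi|s)\,\gamma_1-\cosh(|\xi|(1-s))\,\gamma_0}{|\xi|\sinh|\xi|}.$$
Its squared $W^{\ell+1}$ norm is at most a constant times $\sum|\xi|^{2\ell-1}(|\gamma_0|^2+|\gamma_1|^2)$, which is finite.

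\emph{Step 3.} Given a polynomial $p(y_1,y_2)$, the entire function
$$u=\sum_{n\ge0}\frac{y_3^{2n+1}}{(2n+1)!}\,(\pi^2-\p_1^2-\p_2^2)^np$$
satisfies $\sum\p_i^2u=\pi^2u$ and $\p_3u|_{y_3=0}=p$. The form
$$B=\cos(\pi s)\sum\p_iu\,(e^{jk}+dy_{jk})$$
is special, and $\p_sB=0$ at $s=0,1$. So $\dot E=0$ and $\dot\varpi_\nu=0$, while $\dot\rho=-2p$ by \eqref{rhodot}.
\end{proof}

\subsection{Regularity}

\begin{lemma}\label{reg}
Let $\phi$ be a torsion-free $\G$-structure of class $C^p$, $p\ge5$, on a manifold with boundary $S$, and suppose that $d\omega=0$. Then $\phi$ is real analytic up to the boundary in a $C^p$-compatible analytic atlas. It extends across $S$ as an analytic torsion-free structure.
\end{lemma}

\begin{proof}
Let $A=\nabla\n$ be the second fundamental form. Since $\phi$ is parallel, $\nabla^S_X\omega=AX\hk\Upsilon$. So $d\omega=0$ says that $A$ lies in the stabilizer $\mathfrak{sl}(3,\mathbb C)$ of $\Upsilon$. That is, $A$ is trace-free and Hermitian.

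We claim that the Hermitian part of $\Ric^S$ is a universal quadratic expression in $A$. As $g$ is Ricci-flat, the Gauss equation reduces this to the same claim for $R(\n,X,\n,X')$, with $X$ of type $(1,0)$ and $X'$ of type $(0,1)$. The 2-form $R(\n,X,\cdot,\cdot)$ lies in $\mathfrak g_2$, so it pairs to zero with $X'\hk\phi$. Since $X'\hk\Upsilon$ has type $(0,2)$, this expresses $R(\n,X,\n,X')$ linearly through the $R(\n,X,U,V)$ with $U,V$ of type $(1,0)$. By the Codazzi equation, these are combinations of terms $(\nabla_UA)(V,X)$. As $A$ has no $(2,0)$ part, such terms are bilinear in $A$ and $\nabla I$. Finally $\nabla I$ is linear in $A$, which proves the claim.

Now use boundary harmonic coordinates, as in \cite{AKKLT}. These are harmonic functions $u^0,\dots,u^6$ such that $u^0|_S=0$ and the $u^a|_S$, $a\ge1$, are harmonic on $S$. In these coordinates $g$ and $\phi$ are $C^{p-1}$. Since $S$ is minimal, the Hessian of each coordinate vanishes on $(\n,\n)$, which gives (i) below. The pair $(g,\phi)$ solves the harmonically reduced equation $\Ric=0$ and $\nabla^*\nabla\phi=0$, with the following conditions on $S$.
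\begin{itemize}
\item[(i)] $\n(g^{00})=0$ and $\n(g^{0a})=\langle du^a,d\sqrt{g^{00}}\rangle$, where $\n=\nabla u^0/|\nabla u^0|$.
\item[(ii)] The anti-Hermitian part of $A$ vanishes.
\item[(iii)] The Hermitian part of the harmonically reduced $\Ric^S$ equals the quadratic expression above.
\item[(iv)] $\nabla_\n\phi=0$.
\end{itemize}
Near a point of $S$, project (ii) and (iii) to the anti-Hermitian and Hermitian tensors at that point. We get $7+12+9+35$ boundary conditions for $28+35$ unknowns, and all the equations are analytic in their arguments.

The interior system is elliptic, since its symbol is triangular with Laplacians on the diagonal. To check the complementing condition, normalize $g$ to be Euclidean at the point. Take a decaying solution of the linearized principal part, so that $\dot g=h\,e^{i\xi\cdot u-|\xi|u^0}$ for some tangential $\xi\neq0$. Condition (i) gives $h_{00}=0$ and then $h_{0a}=0$. Conditions (ii) and (iii) now kill the anti-Hermitian and Hermitian parts of $h_{ab}$. Then $\dot\phi$ is harmonic with zero Neumann data, so it vanishes.

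A $C^{2,\mu}$ solution of an analytic second order elliptic system, with analytic complementing boundary conditions of order at most two, is analytic up to the boundary \cite[Theorem 6.8.2]{Morrey}. The interior statement holds in ordinary harmonic coordinates. The transition maps are isometries of analytic metrics, so they are analytic. In Fermi coordinates along $S$, the power series of $\phi$ extends it across $S$, and the equations $d\phi=0$ and $d\psi=0$ persist.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}(b)}

Write $K=f^{-1}(0)$ for a non-zero square-free analytic germ $f$ on $\R^2$. Its complexification is square-free, so in two variables its Milnor number $\mu$ is finite. Take $m=\mu+1$. By Tougeron's theorem \cite{Tougeron}, a smooth germ with the same $m$-jet as $f$ is the composition of $f$ with a local diffeomorphism.

By Proposition \ref{onto}, the set
$$\mathcal X=\{(\kappa,\eps,B):\mathcal F(\kappa,B)=(0,0,0,\eps j^mf)\}$$
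is near the origin a $C^1$ Hilbert manifold on which $(\kappa,\eps)$ is a submersion. Take any small point of $\mathcal X$ with $\kappa\ne0$ and $\eps\ne0$. By \eqref{equiv}, $\phi$ is torsion-free on $[0,1]\times\operatorname{int}Q\times Y_\kappa$, and $S=\{s=0\}\cup\{s=1\}$ is symplectic. Lemma \ref{reg} enlarges this to an analytic manifold $M$ without boundary, with a torsion-free $\G$-structure.

The local Killing fields generating the symmetry are analytic. Hence so are the foliation by orbits, the family $N_y$, and the function $y_3=\kappa^{-1}\omega_\nu(e_1,e_2)$ on $S$, which can be computed from these Killing fields. Replace $(y_1,y_2)$ by analytic parameters for the family which agree with them to order $m$ at $0$. Then $\rho$ is analytic and $j^m\rho=\eps j^mf$. As $\rho(0)=0$, \eqref{ends} shows that $S$ is a scaffold for $N=N_0$. Since $b^1(Y_\kappa)=2$, Lemma \ref{test} and \eqref{ends} show that $\M(N,S)$ is modelled on $\rho^{-1}(0)$. By Tougeron's theorem it is modelled on $K$.

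It remains to choose the point of $\mathcal X$ so that the holonomy is $\G$. For $i=1,2$ let
$$B_i=u_i\gamma_i,\qquad u_i=\cos(\pi s)e^{\pi y_i},\qquad\gamma_i=dy_j\w e^j-dy_k\w e^k.$$
These forms are special, and $(0,0,B_1+B_2)$ is tangent to $\mathcal X$ by \eqref{special} and \eqref{rhodot}. Identify $S^2_0\Sigma_1^*$ with $\Lambda^2_+\otimes\Lambda^2_-$. The metric variation $\dot g$ due to $B_1$ is then a non-zero multiple of $(\p_su_1\,\tau_1+\p_{y_1}u_1\,\tau_2)\otimes\gamma_1$, which is non-degenerate on $\Sigma_1$. Up to symmetries and a constant factor, the only components of the linearized curvature $\dot R$ are $\p_a\p_b\dot g$, with $a,b\in\{s,y_1\}$. The Hessian of $u_1$ in these two variables is invertible, and $\p_{y_1}\dot g=\pi\dot g$. So the only constant vectors $v$ with $v\hk\dot R=0$ are the multiples of $e_1$. For $B_2$ they are the multiples of $e_2$. As $e^{\pi y_1}$ and $e^{\pi y_2}$ are independent, there is no such $v\ne0$ for $B_1+B_2$.

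This condition is open, so it also holds for some tangent vector to $\mathcal X$ with $\dot\kappa\ne0$ and $\dot\eps\ne0$. Along a curve in $\mathcal X$ with this tangent, the curvature is $t\dot R+o(t)$. Suppose that the restricted holonomy were a proper subgroup of $\G$ for a sequence $t\to0$. It would then lie in $\mathrm{SU}(3)$, so there would be parallel unit vector fields on the universal covers. A subsequence of these would converge to a constant unit vector $v$ with $v\hk\dot R=0$, a contradiction. Hence for small $t\ne0$ the holonomy is $\G$, and also $\kappa\ne0$ and $\eps\ne0$. \qed

\end{document}
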